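\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dege}{d}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Optimal bounds for $\ell$-link graphs]{Optimal bounds for the chromatic number and the Hadwiger number of $\ell$-link graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
The vertices of the $\ell$-link graph $\LL_\ell(G)$ are the non-backtracking walks of length $\ell$ in a graph $G$, taken up to reversal, and its edges are those of length $\ell+1$. Jia and Wood bounded its chromatic number from above and its Hadwiger number from below. We give optimal bounds for both parameters. For even $\ell\ge2$, we prove an exact formula for $\chi(\LL_\ell(G))$ in terms of $\chi(G)$. For odd $\ell\ge3$ and non-bipartite $G$, we show that $\chi(G)$ determines $\chi(\LL_\ell(G))$ to within one, which is best possible. We also prove that, if $G$ has degeneracy $d\ge3$, then $\LL_\ell(G)$ has a complete minor of order $\Omega((d-1)^{(\ell+1)/2})$, and of order $\Omega((d-1)^{(\ell+2)/2})$ if $G$ is simple. These bounds are tight up to an absolute constant. As a consequence, for $\ell\ge2$, the Hadwiger number of an $\ell$-link graph is at least an $\ell$-fold exponential function of its chromatic number.

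\section{Introduction and main results}

Link graphs were introduced by Jia and Wood \cite{JW}, and are the subject of Jia's thesis \cite{Jia}. They extend line graphs and the path graphs of Broersma and Hoede \cite{BH}. An \emph{$\ell$-link} of a graph $G$ is a walk with $\ell$ edges that never uses the same edge twice in succession, taken up to reversal. The \emph{$\ell$-link graph} $\LL_\ell(G)$ has a vertex for each $\ell$-link of $G$. It has an edge for each $(\ell+1)$-link, joining the two $\ell$-links obtained by removing its first edge and its last edge.

In this paper we determine how large the chromatic number of $\LL_\ell(G)$ can be, and how small its largest complete minor can be. Graphs are finite and have no loops, but may have parallel edges. We write $\chi$, $\chi'$ and $\delta$ for chromatic number, edge-chromatic number and minimum degree, and $[k]:=\{1,\dots,k\}$.

\subsection{Graph colouring}
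Let $\chi_\ell(G):=\chi(\LL_\ell(G))$. It is proved in \cite{Jia,JW} that
\[
\chi_\ell(G)\le
\begin{cases}
\lfloor(\frac23)^{\ell/2}(\chi(G)-3)\rfloor+3&\text{if $\ell$ is even},\\[2pt]
\lfloor(\frac23)^{(\ell-1)/2}(\chi'(G)-3)\rfloor+3&\text{if $\ell$ is odd}.
\end{cases}
\]
The optimal bound involves certain integers $N_\ell(k)$, which are obtained from a $k$-element antichain by repeatedly taking down-sets (Definition \ref{def:N}). For example, $N_2(k)$ is the number of maximal intersecting families of subsets of $[k]$. Its values for $k=2,\dots,6$ are $2,4,12,81,2646$; see Ho\c{s}ten and Morris \cite{HM}. For $\ell\ge2$, let
\[
f_\ell(n):=\min\{k\ge2 : N_\ell(k)\ge n\}.
\]

\begin{thm}\label{thm:chi}
Let $\ell\ge2$, $G$ be a graph, $\chi:=\chi(G)$ and $\chi':=\chi'(G)$.
\begin{itemize}
\item[\bf(1)] If $\ell$ is even and $\LL_\ell(G)$ has an edge, then $\chi_\ell(G)=f_\ell(\chi)$.
\item[\bf(2)] If $\ell$ is odd, then $\chi_\ell(G)\le\min\{f_\ell(\chi),f_{\ell-1}(\chi')\}$.
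\item[\bf(3)] If $\ell$ is odd and $\chi\ge3$, then $\chi_\ell(G)\in\{f_\ell(\chi)-1,f_\ell(\chi)\}$.
\item[\bf(4)] If $\ell$ is odd, then the value $f_\ell(\chi)$ is attained by a simple graph for every $\chi\ge2$, and the value $f_\ell(\chi)-1$ is attained by infinitely many complete graphs.
\end{itemize}
\end{thm}

In particular, $\chi_\ell(G)$ is bounded by a function of $\chi(G)$ for odd $\ell\ge3$ as well, however large the degrees of $G$ are. To describe the growth of $f_\ell$, let $\lg x:=\max\{1,\log_2x\}$, and let $\lg^{(j)}$ be its $j$-th iterate. Let $\exp_0(x):=x$ and $\exp_{j+1}(x):=2^{\exp_j(x)}$, and let $\log^*x$ be the least $j$ with $\exp_j(1)\ge x$.

\begin{coro}\label{cor:chi}
Let $\ell\ge2$, and $G$ be a graph with $\chi:=\chi(G)\ge1$.
\begin{itemize}
\item[\bf(1)] $\chi_\ell(G)=\lg^{(\ell)}\chi+\frac12\lg^{(\ell+1)}\chi+O(1)$, where the implied constant is absolute.
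\item[\bf(2)] $\LL_\ell(G)$ is $3$-colourable if $\ell\ge\max\{4,\log^*\chi+2\}$, and is not $3$-colourable if $\ell\le\log^*\chi-2$.
\end{itemize}
\end{coro}

Several earlier results concern walks that are allowed to backtrack. Building on Harner and Entringer \cite{HE} and Poljak and R\"odl \cite{PR}, Rorabaugh, Tardif, Wehlau and Zaguia \cite{RTWZ} proved that $\chi(G)$ determines the chromatic number of every iterated line digraph of $G$. Their formula uses the widths of iterated lattices of down-sets, and we adopt their method of shortening walks by passing to down-sets. Kohonen, Korhonen, Purcell, Suomela and Uzna\'nski \cite{KKPSU} described the reversal-invariant colourings of the walks of length $2$ in a complete graph by means of intersecting families. The case $\ell=2$ of Theorem \ref{thm:chi} is a mild variant of their result. Iterating their construction, or the bound of Erd\H{o}s et al.\ \cite{EFHKRS} for graphs with locally few colours, gives $\chi_\ell(G)=O(\lg^{(\ell)}\chi)$ for even $\ell$. What Theorem \ref{thm:chi} adds is the exact value for every graph and every even $\ell$, and the treatment of odd $\ell$. The main difficulty is that forbidding backtracking removes constraints on which the earlier lower bounds rely.

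\subsection{Graph minors}
Let $\eta(G)$ be the \emph{Hadwiger number} of $G$, that is, the order of its largest complete minor. Let $\dege(G)$ be the \emph{degeneracy} of $G$, that is, the largest minimum degree of a subgraph. It is proved in \cite{Jia,JW} that $\eta(\LL_\ell(G))\ge\max\{\eta(G),\dege(G)\}$ whenever $\ell\ge1$ and $\LL_\ell(G)$ has an edge. We find the correct dependence on the degeneracy.

\begin{thm}\label{thm:eta}
There is an absolute constant $c>0$ such that the following hold for every $\ell\ge1$ and every graph $G$ with $d:=\dege(G)\ge3$.
\begin{itemize}
\item[\bf(1)] $\eta(\LL_\ell(G))\ge c\,(d-1)^{(\ell+1)/2}$.
\item[\bf(2)] If $G$ is simple, then $\eta(\LL_\ell(G))\ge c\,(d-1)^{(\ell+2)/2}$.
\end{itemize}
For every $\ell\ge1$ and $d\ge3$, both statements become false if $c$ is replaced by $3$.
\end{thm}

The case $\ell=1$ of (2) is due to DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide \cite{DDFMMS}, and is used in our proof.

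Hadwiger's conjecture asserts that $\eta(H)\ge\chi(H)$ for every graph $H$. A counterexample has recently been announced \cite{OAI}. On the other hand, the inequality was proved for line graphs by Reed and Seymour \cite{RS}. In \cite{Jia,JW} it is proved for $\LL_\ell(G)$ in several cases, including all even $\ell\ge2$. Let $h_\ell(k)$ be the least Hadwiger number of an $\ell$-link graph that is not $k$-colourable. The conjecture asks only for $h_\ell(k)\ge k+1$. Our next result shows that $h_\ell(k)$ is an $\ell$-fold exponential in $k$.

\begin{thm}\label{thm:had}
There is an absolute constant $c>0$ such that the following hold for all $\ell\ge2$ and $k\ge4$, where $N:=N_\ell(k)\ge\exp_{\ell-1}\big(\frac13\binom{k}{\lfloor k/2\rfloor}\big)$.
\begin{itemize}
\item[\bf(1)] $h_\ell(k)\ge c\,N^{\ell/2+1}$.
\item[\bf(2)] If $\ell$ is even, then $h_\ell(k)\le2N^{\ell/2+1}$.
\item[\bf(3)] If $\ell$ is odd and fixed, then $h_\ell(k)\le N^{\ell/2+1+o(1)}$ as $k\to\infty$.
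\end{itemize}
\end{thm}

For odd $\ell$, we have not determined $h_\ell(k)$ up to a constant factor.

For $\ell\ge2$, the $\ell$-path graph of $G$ is an induced subgraph of $\LL_\ell(G)$, and equals $\LL_\ell(G)$ if the girth of $G$ exceeds $\ell$ \cite{JW}. So our upper bounds on the chromatic number hold for all these path graphs, and our lower bounds hold under this girth condition.

\section{Definitions and terminology}

For walks we use the notation of \cite{Jia}. An \emph{$s$-arc} is a walk $\vec L=(v_0,e_1,v_1,\dots,e_s,v_s)$ with $e_i\ne e_{i+1}$ for all $i$. Its \emph{tail} is $v_0$ and its \emph{head} is $v_s$. An \emph{arc} is a $1$-arc. We write $\vec L(i,j):=(v_i,e_{i+1},\dots,v_j)$, and $-\vec L$ for the reverse of $\vec L$. The $s$-arcs $\vec L$ and $-\vec L$ are the \emph{directions} of the $s$-link $L$. They are different if $s\ge1$. A concatenation is written $(\vec L.\vec R)$, and the corresponding link is written $[\vec L.\vec R]$.

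If $X$ is a subgraph of $G$, then $\LL_\ell(X)$ is a subgraph of $\LL_\ell(G)$. An odd cycle is isomorphic to its $\ell$-link graph. Hence
\begin{equation}\label{eq:odd}
\chi(G)\ge3\quad\text{implies}\quad\chi_\ell(G)\ge3.
\end{equation}

A \emph{symmetric poset} is a finite poset $\cP$ with an order-reversing involution $x\mapsto x^*$. An element $x$ is \emph{fixed} if $x^*=x$, and \emph{high} if $x^*\le x$. The set $F(\cP)$ of fixed elements is an antichain, and every element above a fixed element is high.

Elements $x$ and $y$ \emph{clash} if $x^*\le y$, or equivalently $y^*\le x$. So $x$ always clashes with $x^*$, and clashes with itself if and only if it is high. If $x$ and $y$ do not clash, then neither do any $x'\le x$ and $y'\le y$. A subset of $\cP$ is \emph{consistent} if no two of its elements, equal or not, clash. Let $\cM(\cP)$ be the set of maximal consistent subsets of $\cP$. Similar notions occur in the theory of separation systems \cite{Diestel}.

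A \emph{down-set} is a subset $A$ of $\cP$ such that $y\le x\in A$ implies $y\in A$. The smallest down-set containing $S$ is denoted by ${\downarrow}S$. For a down-set $A$, let
\[
A^*:=\{x\in\cP: x^*\notin A\}.
\]
Then $A\mapsto A^*$ is an inclusion-reversing involution on the down-sets. Let $\cP^+$ be the symmetric poset of all down-sets other than $\emptyset$ and $\cP$, ordered by inclusion.

\begin{defi}\label{def:N}
For $k\ge2$, let $\cP_0(k)$ be an antichain of $k$ fixed elements, and let $\cP_{i+1}(k):=\cP_i(k)^+$. Put $N_0(k):=k$, and $N_\ell(k):=|\cM(\cP_{\ell-1}(k))|$ for $\ell\ge1$.
\end{defi}

For example, $\cP_1(k)$ consists of the nonempty proper subsets of $[k]$, and two of them clash when their complements are disjoint. This gives the description of $N_2(k)$ in the introduction.

\section{General structure of symmetric posets}

This section collects the facts about $\cP_i(k)$ and $N_\ell(k)$ on which our colouring results depend.

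\subsection{Consistent sets and fixed elements}
We first describe the maximal consistent sets.

\begin{lem}\label{lem:max}
A subset $A$ of a symmetric poset $\cP$ belongs to $\cM(\cP)$ if and only if it is a down-set that contains no fixed element, and exactly one of $x,x^*$ for each non-fixed $x$. In this case $A^*=A\cup F(\cP)$, and every set between $A$ and $A^*$ is a down-set.
\end{lem}
\begin{proof}
If $S$ is consistent, then so is ${\downarrow}S$. A down-set $A$ is consistent if and only if there is no $x$ with $x,x^*\in A$; that is, if and only if $A\subseteq A^*$. So the sets described in the lemma are maximal consistent sets.

Conversely, let $A\in\cM(\cP)$. Then $A$ is a down-set. Suppose that $x,x^*\notin A$ for some non-fixed $x$, and choose such an $x$ minimal. Let $y<x$. Then $y^*>x^*$, so $y^*\notin A$. Also $y$ is not fixed, as otherwise $x^*<y<x$, contrary to the choice of $x$. Hence $y\in A$ by minimality. Thus $A\cup\{x\}$ is a consistent down-set, a contradiction.

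It follows that $A^*=A\cup F(\cP)$. Finally, if $y<t\in F(\cP)$, then $y$ is not fixed and $y^*$ is high, so $y\in A$. This gives the last assertion.
\end{proof}

In particular, for different $A,B\in\cM(\cP)$ there is some $x\in A$ with $x^*\in B$. The next lemma is the source of the difference between even and odd $\ell$.

\begin{lem}\label{lem:fixed}
If $i$ is even, then $\cP_i(k)$ has exactly $N_i(k)$ fixed elements, and $N_i(k)\ge k$. If $i$ is odd, then $\cP_i(k)$ has no fixed element.
\end{lem}
\begin{proof}
The case $i=0$ is clear. Assume the statement for some even $i$, and let $t\in F(\cP_i(k))$. For each $A\in\cP_{i+1}(k)$, exactly one of $A,A^*$ contains $t$. So $\cP_{i+1}(k)$ has no fixed element. By Lemma \ref{lem:max}, $\{A\in\cP_{i+1}(k):t\notin A\}$ belongs to $\cM(\cP_{i+1}(k))$. For fixed $t'$, this set contains ${\downarrow}\{t'\}$ if and only if $t'\ne t$. Hence $N_{i+2}(k)\ge N_i(k)\ge k$. By Lemma \ref{lem:max} again, $F(\cP_{i+2}(k))=\cM(\cP_{i+1}(k))$.
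\end{proof}

We shall need to know what lies below a high element.

\begin{lem}\label{lem:high}
Let $i\ge1$ and $k\ge2$.
\begin{itemize}
\item[\bf(1)] Let $i$ be odd and $x\in\cP_i(k)$ be high. Then there are $N_{i-1}(k)$ elements $y$ with $x^*<y<x$, such that none of them is high and every two of them clash.
\item[\bf(2)] Let $i$ be even, $T\in F(\cP_i(k))$, and $a$ be a maximal element of the down-set $T$. Then $T^a:=(T\setminus\{a\})\cup\{a^*\}$ belongs to $F(\cP_i(k))$.
\item[\bf(3)] Let $i$ be even and $x\in\cP_i(k)$ be high but not fixed. Then at least two fixed elements lie below $x$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\cP:=\cP_{i-1}(k)$. If $x\in\cP^+$ is high, then $x^*$ is a consistent down-set of $\cP$.

{\bf(1)} Extend $x^*$ to $A\in\cM(\cP)$. Then $x^*\subseteq A\subseteq A^*\subseteq x$. For $t\in F(\cP)$, let $y_t:=A^*\setminus\{t\}$. By Lemmas \ref{lem:max} and \ref{lem:fixed}, these are $N_{i-1}(k)\ge2$ down-sets strictly between $A$ and $A^*$. Since $y_t^*=A\cup\{t\}$, we have $y_t^*\subseteq y_{t'}$ if and only if $t\ne t'$.

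{\bf(2)} It suffices to show that $T^a$ is a down-set. Let $w<a^*$. Then $w^*>a$, so $w^*\notin T$ and $w\in T$. Suppose that $w=a$. Then (1) gives some $y\in\cP$ with $a<y<a^*$, and hence also $a<y^*$. One of $y,y^*$ is in $T$, contradicting the maximality of $a$. So $w\in T^a$.

{\bf(3)} Extend $x^*$ to $T\in\cM(\cP)=F(\cP_i(k))$. As $x^*\ne T$, some maximal element $a$ of $T$ is outside $x^*$. The fixed elements $T$ and $T^a$ contain $x^*$, and so are contained in $x$.
\end{proof}

\subsection{Growth of $N_\ell(k)$}
For symmetric posets $\cP$ and $\cQ$, write $\cP\preceq\cQ$ if there is a map $\varphi:\cP\to\cQ$ that commutes with the involutions, such that $\varphi(x)\le\varphi(y)$ implies $x\le y$. This relation is transitive.

\begin{lem}\label{lem:mono}
Let $\cP\preceq\cQ$. Then $|\cM(\cP)|\le|\cM(\cQ)|$ and $\cP^+\setminus F(\cP^+)\preceq\cQ^+$. If further $F(\cP)\ne\emptyset$ or $F(\cQ)=\emptyset$, then $\cP^+\preceq\cQ^+$.
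\end{lem}
\begin{proof}
Let $\varphi$ be as above. For $A\in\cM(\cP)$, the set $\varphi(A)$ is consistent, and so lies in some $B_A\in\cM(\cQ)$. By Lemma \ref{lem:max}, $\varphi^{-1}(B_A)=A$. This proves the first assertion.

From each pair $\{A,A^*\}$ of non-fixed elements of $\cP^+$ choose one member $A$. Put $\psi(A):={\downarrow}\varphi(A)$ and $\psi(A^*):=\psi(A)^*$. Then $\varphi^{-1}(\psi(A))=A$, and hence $\varphi^{-1}(\psi(A^*))=A^*$. So $\psi$ takes values in $\cQ^+$, and $\psi(A)\subseteq\psi(A')$ implies $A\subseteq A'$. This proves the second assertion.

If $F(\cP)\ne\emptyset$, then $F(\cP^+)=\emptyset$ and we are done. If $F(\cP)=F(\cQ)=\emptyset$, then each fixed $A\in\cP^+$ lies in $\cM(\cP)$, and $B_A$ is fixed. In this case extend $\psi$ by $\psi(A):=B_A$.
\end{proof}

By Lemmas \ref{lem:fixed} and \ref{lem:mono} and induction, $\cP_i(k)\preceq\cP_i(k+1)$. So $N_\ell(k)$ is non-decreasing in $k$. Its size is estimated as follows.

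\begin{lem}\label{lem:tower}
Let $\ell\ge2$, $k\ge4$ and $b_k:=\binom{k}{\lfloor k/2\rfloor}$. Then
\[
\exp_{\ell-1}(b_k/3)\le N_\ell(k)\le\exp_{\ell-1}(2b_k).
\]
Further, $N_{\ell+2}(3)\ge N_\ell(4)$.
\end{lem}
\begin{proof}
By Hansel \cite{Hansel}, the lattice of subsets of $[k]$ has at most $3^{b_k}$ down-sets. So $\cP_1(k)$ has at most $\exp_1(2b_k)$ down-sets. By induction, $\cP_{\ell-1}(k)$ has at most $\exp_{\ell-1}(2b_k)$ down-sets. This gives the upper bound.

Let $\cZ_a$ be the symmetric antichain of $2a$ non-fixed elements. Then $|\cM(\cZ_a)|=2^a$. The non-fixed members of $\cZ_a^+$ of size $a$ form a copy of $\cZ_{g(a)}$, where $g(a):=\frac12\big(\binom{2a}{a}-2^a\big)$. Note that $g(3)=6$, and $g(a)\ge2^a$ for $a\ge4$.

The $\lfloor k/2\rfloor$-subsets of $[k]$ containing $k$, together with their complements, form a copy of $\cZ_{a_1}$ in $\cP_1(k)$, where $a_1:=b_k\lfloor k/2\rfloor/k\ge b_k/3$. Let $a_{i+1}:=g(a_i)$. By Lemma \ref{lem:mono}, $\cZ_{a_i}\preceq\cP_i(k)$ for all $i\ge1$. We have $a_1=3$ and $b_k=6$ if $k=4$, and $a_1\ge4$ otherwise. In both cases $a_2\ge2^{b_k/3}\ge4$. Hence $a_i\ge\exp_{i-1}(b_k/3)$ for all $i\ge1$, and $N_\ell(k)\ge2^{a_{\ell-1}}\ge\exp_{\ell-1}(b_k/3)$.

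Finally, $\cP_2(3)$ has $N_2(3)=4$ fixed elements. So $\cP_0(4)\preceq\cP_2(3)$, and the last assertion follows from Lemma \ref{lem:mono}.
\end{proof}

The following inequality is the reason why only two values occur in Theorem \ref{thm:chi}(3).

\begin{lem}\label{lem:step}
If $\ell\ge3$ is odd and $k\ge3$, then $(N_{\ell-1}(k)+1)N_\ell(k)\le N_\ell(k+1)$.
\end{lem}
\begin{proof}
For a symmetric poset $\cP$, let $\cP\sqcup\mathbf1$ be obtained by adding a fixed element $o$ incomparable with all others. Let $\cP\times\mathbf2$ be the product of $\cP$ with the chain $0<1$, where $(x,j)^*:=(x^*,1-j)$. We record a down-set of $\cP\times\mathbf2$ as the pair $(A,B)$ of its sections at $0$ and $1$. So $A\supseteq B$ are down-sets of $\cP$, and $(A,B)^*=(B^*,A^*)$. We have
\[
\cP^+\times\mathbf2\preceq(\cP\sqcup\mathbf1)^+\qquad\text{and}\qquad\cP^+\sqcup\mathbf1\preceq(\cP\times\mathbf2)^+.
\]
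For the first relation, send $(A,0)$ to $A$ and $(A,1)$ to $A\cup\{o\}$. For the second, send $A$ to $(A,A)$ and $o$ to $(\cP,\emptyset)$. Now $\cP_0(k+1)=\cP_0(k)\sqcup\mathbf1$. So by Lemma \ref{lem:mono} and induction, $\cP_i(k)\sqcup\mathbf1\preceq\cP_i(k+1)$ for even $i$, and $\cP_i(k)\times\mathbf2\preceq\cP_i(k+1)$ for odd $i$.

From here on, let $\cP:=\cP_{\ell-2}(k)$, $\cQ:=(\cP\times\mathbf2)^+$, and $r:=N_{\ell-1}(k)=|F(\cP^+)|\ge3$. Then $\cQ\preceq\cP_{\ell-1}(k+1)$. So it suffices to prove that $|\cM(\cQ)|\ge(r+1)|\cM(\cP^+)|$.

For $T\in F(\cP^+)$, let $\mu(T)$ be the number of maximal elements of $T$. For different maximal elements $a,b$ of $T$, put
\[
y(T,a,b):=(T\cup\{b^*\},\,T\setminus\{a\}).
\]
Since $T\cup\{b^*\}=(T\setminus\{b\})^*$, this is an element of $\cQ$, and $y(T,a,b)^*=y(T,b,a)$. The triple $(T,a,b)$ can be recovered from $(A,B):=y(T,a,b)$, because $A\setminus B=\{a,b^*\}$, $a^*\notin B$ and $b\in B$. All these down-sets have size $|\cP|$. So they form an antichain consisting of $s:=\sum_T\binom{\mu(T)}2$ pairs $\{y,y^*\}$. If $y(T,a,b)$ clashes with $(C,C)$, then $T\subseteq C$, and so $C$ is high.

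Take any $M\in\cM(\cP^+)$, and add to $\{(C,C):C\in M\}$ one member of each of the $s$ pairs. By the previous paragraph, the result is consistent. The union of two different sets obtained in this way contains some pair $x,x^*$. Hence $|\cM(\cQ)|\ge2^s|\cM(\cP^+)|$.

It remains to bound $s$. Form a graph on $F(\cP^+)$ by joining each $T$ to each $T^a$ of Lemma \ref{lem:high}(2). As $a^*$ is maximal in $T^a$, the degree of $T$ is $\mu(T)$. If $T\ne T_0$, then some maximal element $a$ of $T$ is outside $T_0$, and $|T^a\cap T_0|>|T\cap T_0|$. So the graph is connected, and $\sum_T(\mu(T)-1)\ge r-2$.

Choose three fixed elements $t_1,t_2,t_3$ of $\cP_{\ell-3}(k)$. The members of $\cP$ containing at most one of them form some $T\in F(\cP^+)$. The three sets ${\downarrow}\{t_j\}$ belong to $T$, and no two of them have an upper bound in $T$. So $\mu(T)\ge3$. Now $\binom\mu2\ge\mu-1$, with strict inequality for $\mu\ge3$. Therefore $s\ge r-1$, and $2^s\ge r+1$.
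\end{proof}

\section{Chromatic number of $\ell$-link graphs}

We first translate colourings of $\LL_\ell(G)$ into labellings of the arcs of $G$. Let $s\ge1$, and $\cP$ be a symmetric poset. A \emph{$\cP$-labelling} of the $s$-arcs of $G$ is a map $\lambda$ from the $s$-arcs to $\cP$ such that
\[
\lambda(-\vec L)=\lambda(\vec L)^*\qquad\text{and}\qquad\lambda(\vec Q(1,s+1))\not\le\lambda(\vec Q(0,s))
\]
for every $s$-arc $\vec L$ and every $(s+1)$-arc $\vec Q$. A $\cP_0(k)$-labelling of the $\ell$-arcs is just a $k$-colouring of $\LL_\ell(G)$. For $s=1$, taking $\vec Q=(\vec e.-\vec f)$ shows that the second condition has the following meaning: \emph{the labels of two different arcs with the same head do not clash}.

The next lemma adapts the reduction of \cite{RTWZ} to links.

\begin{lem}\label{lem:reduce}
Let $\ell,k\ge2$. If the arcs of $G$ have a $\cP_{\ell-1}(k)$-labelling, then $\chi_\ell(G)\le k$. The converse holds if $\delta(G)\ge2$.
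\end{lem}
\begin{proof}
Let $s\ge1$. It suffices to turn a $\cP^+$-labelling $\Lambda$ of the $s$-arcs into a $\cP$-labelling $\lambda$ of the $(s+1)$-arcs, and to do the reverse when $\delta(G)\ge2$. In both directions we arrange that
\begin{equation}\label{eq:link}
\lambda(\vec L)\in\Lambda(\vec L(1,s+1))\setminus\Lambda(\vec L(0,s))\quad\text{for every $(s+1)$-arc $\vec L$.}
\end{equation}

Given $\Lambda$, pick a direction $\vec L$ of each $(s+1)$-link, choose $\lambda(\vec L)$ to satisfy \eqref{eq:link}, and put $\lambda(-\vec L):=\lambda(\vec L)^*$. By the definition of the involution of $\cP^+$, \eqref{eq:link} holds for $-\vec L$ too. For each $(s+2)$-arc $\vec Q$, the down-set $\Lambda(\vec Q(1,s+1))$ contains $\lambda(\vec Q(0,s+1))$ but not $\lambda(\vec Q(1,s+2))$. So $\lambda$ is a labelling.

Given $\lambda$, pick a direction $\vec R$ of each $s$-link. Let $\Lambda(\vec R)$ be the down-set generated by the labels of all $(s+1)$-arcs $(\vec e.\vec R)$. It contains the label of no $(s+1)$-arc $(\vec R.\vec f)$, since $(\vec e.\vec R.\vec f)$ is an $(s+2)$-arc. Put $\Lambda(-\vec R):=\Lambda(\vec R)^*$. This down-set likewise contains the labels of all $(s+1)$-arcs ending with $-\vec R$, and of none starting with $-\vec R$. Thus \eqref{eq:link} holds. If $\delta(G)\ge2$, then every $s$-arc extends at both ends, so $\Lambda$ takes values in $\cP^+$. By \eqref{eq:link}, it is a labelling.
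\end{proof}

Let $\lambda$ be a $\cP$-labelling of the arcs of $G$. Call an edge \emph{exceptional} if at least one of its two arcs has a high label. The non-high labels of the arcs with head $v$ form a consistent set. Let $\cA(v)\ne\emptyset$ be the set of members of $\cM(\cP)$ that contain all of them. No consistent set contains both $\lambda(\vec e)$ and $\lambda(\vec e)^*$. Hence
\begin{equation}\label{eq:lists}
\cA(u)\cap\cA(v)=\emptyset\quad\text{if $u$ and $v$ are joined by a non-exceptional edge.}
\end{equation}
For even $\ell$, we deal with the exceptional edges by list colouring.

\begin{lem}\label{lem:even}
Let $\ell\ge2$ be even and $k\ge2$. Then $\chi_\ell(G)\le k$ if and only if $\chi(G)\le N_\ell(k)$.
\end{lem}
\begin{proof}
Let $\cP:=\cP_{\ell-1}(k)$.

$(\Leftarrow)$ Let $v\mapsto A_v\in\cM(\cP)$ be a colouring of $G$. For each edge, take one of its arcs $\vec e$, say from $u$ to $v$. Choose $x\in A_v$ with $x^*\in A_u$, and label $\vec e$ by $x$ and $-\vec e$ by $x^*$. All arcs with head $v$ have labels in the consistent set $A_v$. So Lemma \ref{lem:reduce} applies.

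$(\Rightarrow)$ By Lemma \ref{lem:fixed}, $N_\ell(k)\ge k$. So the case $k=2$ follows from \eqref{eq:odd}. Let $k\ge3$. We may delete vertices of degree at most $1$, and so assume that $\delta(G)\ge2$. By Lemma \ref{lem:reduce}, the arcs of $G$ have a $\cP$-labelling. Let $h(v)$ be the number of arcs with head $v$ and a high label.

By Lemma \ref{lem:high}(1), below each high label there are three non-high elements, every two of which clash. Replace each of the $h(v)$ high labels at $v$ by one of its three elements. The labels of the arcs with head $v$ now form a consistent set, which lies in a member of $\cA(v)$. No consistent set contains the outcomes of two different choices of replacements. Hence
\[
|\cA(v)|\ge3^{h(v)}\ge2h(v)+1.
\]

Each nonempty $S\subseteq V(G)$ spans at most $\sum_{v\in S}h(v)$ exceptional edges. So some $v\in S$ is incident to at most $2h(v)$ of these. By induction on $|S|$, we can therefore choose $A_v\in\cA(v)$ for all $v\in V(G)$ so that the ends of each exceptional edge receive different sets. By \eqref{eq:lists}, this is a colouring of $G$ with at most $N_\ell(k)$ colours.
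\end{proof}

For odd $\ell$, the poset $\cP_{\ell-1}(k)$ has fixed elements, and these act as edge colours.

\begin{lem}\label{lem:oddcase}
Let $\ell\ge3$ be odd, $k\ge2$, $N:=N_\ell(k)$ and $r:=N_{\ell-1}(k)$.
\begin{itemize}
\item[\bf(1)] If $V(G)$ has a partition into at most $N$ parts, each inducing an $r$-edge-colourable subgraph, then $\chi_\ell(G)\le k$.
\item[\bf(2)] If $\chi_\ell(G)\le k$, then $V(G)$ has a partition into at most $N$ parts such that every subgraph inside a part has average degree at most $r$. In particular, $\chi(G)\le(r+1)N$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\cP:=\cP_{\ell-1}(k)$. By Lemma \ref{lem:fixed}, $|F(\cP)|=r\ge2$.

{\bf(1)} Index the parts by different members of $\cM(\cP)$, and label the arcs between parts as in the proof of Lemma \ref{lem:even}. Properly colour the edges inside each part by $F(\cP)$, and label both arcs of such an edge by its colour. A fixed element clashes neither with another fixed element nor with a non-high element. So this is a $\cP$-labelling, and Lemma \ref{lem:reduce} applies.

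{\bf(2)} Since $r\ge2$, a vertex of degree at most $1$ can be added to any part. So we may assume that $\delta(G)\ge2$, and take a $\cP$-labelling $\lambda$ of the arcs. Choose any $A_v\in\cA(v)$ for each vertex $v$, and partition $V(G)$ according to $A_v$. By \eqref{eq:lists}, every edge inside a part is exceptional.

Let the \emph{weight} of an arc $\vec e$ be the number of fixed elements $t\le\lambda(\vec e)$. Two elements above the same fixed element clash. So the arcs with a given head have total weight at most $r$. The two arcs of an exceptional edge have total weight at least $2$: either both labels are fixed, or Lemma \ref{lem:high}(3) applies to one of them. Thus $2|E(X)|\le r|V(X)|$ for every subgraph $X$ inside a part. In particular, each part induces an $(r+1)$-colourable subgraph.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:chi}]
Statement {\bf(1)} follows from Lemma \ref{lem:even}. For {\bf(2)}, apply Lemma \ref{lem:oddcase}(1) to a partition into $\chi$ independent sets, and to the partition with one part.

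For {\bf(3)}, let $k:=\chi_\ell(G)$. By \eqref{eq:odd}, $k\ge3$. By Lemmas \ref{lem:oddcase}(2) and \ref{lem:step}, $\chi\le N_\ell(k+1)$. So $f_\ell(\chi)\le k+1$, while $k\le f_\ell(\chi)$ by (2).

For {\bf(4)}, let $n\ge2$. Let $G$ be a complete $n$-partite graph whose classes have more than $N_{\ell-1}(f_\ell(n))N_\ell(f_\ell(n))$ vertices each. Then $k:=\chi_\ell(G)$ satisfies $2\le k\le f_\ell(n)$. Consider the partition given by Lemma \ref{lem:oddcase}(2). Each class has $r+1$ vertices in a single part. No part contains $K_{r+1,r+1}$, so these $n$ parts are different. Hence $n\le N_\ell(k)$, and $k=f_\ell(n)$.

Now let $k\ge3$, $r:=N_{\ell-1}(k)$ and $n:=rN_\ell(k)$. Since $\chi'(K_r)\le r$, Lemma \ref{lem:oddcase}(1) gives $\chi_\ell(K_n)\le k<f_\ell(n)$. By (3), $\chi_\ell(K_n)=f_\ell(n)-1$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:chi}]
{\bf(1)} Let $k:=f_\ell(\chi)$. If $k\le4$, then $\chi_\ell(G)\le4$ and $\lg^{(\ell-1)}\chi\le12$ by Lemma \ref{lem:tower}. So all terms are bounded. If $k\ge5$, then Lemma \ref{lem:tower} gives $\chi\ge3$ and $b_{k-1}/3\le\lg^{(\ell-1)}\chi\le2b_k$. As $b_k=\Theta(2^k/\sqrt k)$, we get $\lg^{(\ell)}\chi=k-\frac12\log_2k+O(1)$, and hence $\lg^{(\ell+1)}\chi=\log_2k+O(1)$. The statement follows since $\chi_\ell(G)\in\{k-1,k\}$.

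{\bf(2)} For $\ell\ge4$, Lemma \ref{lem:tower} gives $N_\ell(3)\ge N_{\ell-2}(4)\ge\exp_{\ell-3}(2)=\exp_{\ell-2}(1)$. This proves the first assertion.

Now let $\chi_\ell(G)\le3$. We show that $\chi\le\exp_{\ell+1}(1)$. If $\ell=2$, then $\chi\le4$. Let $\ell\ge3$. Then $\chi$ is at most the number of down-sets of $\cP_{\ell-1}(3)$. For even $\ell$ this follows from Lemma \ref{lem:even}. For odd $\ell$ it follows from Lemma \ref{lem:oddcase}(2), since Lemma \ref{lem:max} provides $2^rN\ge(r+1)N$ down-sets. The six-element poset $\cP_1(3)$ has $18$ down-sets, so $|\cP_2(3)|=16=\exp_3(1)$. By induction $|\cP_{\ell-1}(3)|\le\exp_\ell(1)$, and the bound follows.
\end{proof}

\section{Complete minors of $\ell$-link graphs}

We prove Theorem \ref{thm:eta} first for $\ell\le2$, and then lift the minors to longer links. A set of vertices is \emph{connected} if it induces a connected subgraph, and two disjoint sets are \emph{adjacent} if some edge joins them. The \emph{branch sets} of a $K_t$-minor are $t$ disjoint, connected, pairwise adjacent sets.

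We use the following result of DeVos et al.\ \cite[Corollary 1.5]{DDFMMS}: for some absolute constant $c_1>0$, the line graph of every simple graph of average degree $d$ has a complete minor of order at least $c_1d^{3/2}$.

\begin{lem}\label{lem:base}
There is an absolute constant $c_0>0$ with the following property. Let $n\in\{1,2\}$, and $X$ be a graph with $d:=\delta(X)\ge2$. Then $\eta(\LL_n(X))\ge c_0d^{(n+1)/2}$. If further $X$ is simple, then $\eta(\LL_n(X))\ge c_0d^{(n+2)/2}$.
\end{lem}
\begin{proof}
For $n=1$, the edges at a vertex form a clique, and the simple case is the result just quoted. Let $n=2$. As $\eta(\LL_2(X))\ge1$, we may assume that $d\ge17$. All adjacencies below come from one fact: two $2$-links are adjacent if they contain a common edge $e$ and their middle vertices are the two ends of $e$.

Let $s:=\lceil d/2\rceil$, and let $\vec e_1,\dots,\vec e_s$ be different arcs with the same tail. Identify the $2$-link $[-\vec e_i.\vec e_j]$ with the edge $ij$ of $K_s$. For $i\in[s]$, let $U_i$ be the set of $2$-links $[\vec e_i.\vec g]$ with $g\notin\{e_1,\dots,e_s\}$. The sets $U_i$ are disjoint, $|U_i|\ge d-s\ge s-1$, and each member of $U_i$ is adjacent to every $ij$. Take the branch sets of a largest complete minor of $\LL_1(K_s)$. For each $i$, at most $s-1$ of them contain an edge at $i$. Add a different member of $U_i$ to each of these. The enlarged sets are connected and pairwise adjacent in $\LL_2(X)$. So $\eta(\LL_2(X))\ge c_1(s-1)^{3/2}$, which gives the first bound.

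Now let $X$ be simple, and $t:=\lfloor d/2\rfloor$. Choose a minimal set $S\subseteq V(X)$ with $|S|\ge2$ that spans at least $t(|S|-1)$ edges. Such a set exists since $|E(X)|\ge t|V(X)|$. By minimality, every partition of $S$ into $j$ parts has at least $t(j-1)$ edges between different parts. By the theorem of Nash-Williams \cite{NW} and Tutte \cite{Tutte}, this condition implies that there are $t$ edge-disjoint trees $T_1,\dots,T_t$ with vertex set $S$. Since $X$ is simple, $|S|>t$.

At each vertex of $X$, order the arcs with that tail cyclically, so that the arcs of each $T_i$ are consecutive. Write $\vec e+j$ for the $j$-th arc after $\vec e$. For $1\le j\le(d-1)/2$, let $L(\vec e,j):=[-\vec e.(\vec e+j)]$. These $2$-links are all different, because $j$ is less than half of every degree. Let $h:=\lfloor(d-1)/16\rfloor$. For $a\in[2h]$ and an arc $\vec e$, put $\vec g:=\vec e+(4a-1)$ and
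\[
Y_a(\vec e):=\{L(-\vec e,4a),\ L(\vec e,4a-1),\ L(-\vec g,4a-3),\ L(\vec e+1,4a-2)\}.
\]
Each member of $Y_a(\vec e)$ determines $a$ and $\vec e$, so these sets are disjoint. The four members, in the order listed, form a path. The last of them is adjacent to the first member of $Y_a(\vec e+1)$. Moreover, the first members of $Y_a(\vec e)$ and $Y_b(-\vec e)$ are adjacent for all $a$ and $b$.

For $a\in[h]$ and $i\in[t]$, let $A_{a,i}$ be the union of $Y_a(\vec e)$ over all arcs $\vec e$ of $T_i$. For $h<b\le2h$ and $v\in S$, let $B_{b,v}$ be the union of $Y_b(\vec e)$ over all arcs $\vec e$ with tail $v$. These sets are disjoint and connected. Each $A_{a,i}$ is adjacent to each $B_{b,v}$, since $T_i$ has an edge at $v$. So $\LL_2(X)$ has a $K_{ht,ht}$-minor, and hence a $K_{ht}$-minor. This gives the second bound.
\end{proof}

To lift a minor, we extend each $n$-link at both ends in many ways, recording the extensions by words. The difficulty is to keep the resulting branch sets disjoint. For this we mark one end of each link by a run of `small' letters, and use only words in which no later run can imitate the mark. This restriction costs only a constant factor, whatever the length of the words.

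\begin{lem}\label{lem:lift}
Let $n\in\{1,2\}$, $m\ge1$ and $1\le p\le q/2$ be integers, and $\ell:=n+2m$. Let $\delta(G)\ge q+1$, and $X$ be a subgraph of $G$ such that every vertex of $G$ is incident to at least $p+2-n$ edges outside $X$. Then
\[
\eta(\LL_\ell(G))\ge\tfrac14\,p\,q^{m-1}\,\eta(\LL_n(X)).
\]
\end{lem}
\begin{proof}
At each vertex of $G$, order the incident edges so that those outside $X$ come first. The \emph{turn} of a $2$-arc $(\vec e.\vec f)$ is the number of edges other than $e$ that precede $f$ at the middle vertex. For a given $\vec e$, each element of $\Sigma:=\{0,\dots,q-1\}$ is the turn of exactly one such $2$-arc. Call an integer \emph{small} if it is less than $p$. By the hypothesis on $X$,
\begin{equation}\label{eq:turn}
\text{a $2$-arc whose last $n$ edges lie in $X$ does not have a small turn.}
\end{equation}
An $s$-arc $\vec L$ with $s\ge1$ has a sequence of $s-1$ turns. Let $z(\vec L)$ be the length of the final run of small terms in this sequence.

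To \emph{extend} $\vec R$ by a word $w$ over $\Sigma$ is to append arcs at its head so that the new turns spell $w$. Let $\langle u,\vec R,w\rangle$ be obtained by extending $-\vec R$ by $u$, reversing the result, and then extending by $w$. So $-\langle u,\vec R,w\rangle=\langle w,-\vec R,u\rangle$. We use the same symbol for the corresponding link.

We index the letters of a word $w=w_m\dots w_2w_1\in\Sigma^m$ from the right. Let $W$ be the set of such words in which $w_1$ is small and, for each $j$ with $1\le j\le m/2$, the letters $w_{j+1},\dots,w_{2j}$ are not all small. In a uniformly random word, $w_1$ is small with probability $p/q\le\frac12$, and the condition for $j=1$ holds with probability at least $\frac12$. The conditions for $j\ge2$ involve neither $w_1$ nor $w_2$, and they all hold with probability at least $1-\sum_{j\ge2}2^{-j}=\frac12$. Hence $|W|\ge\frac14pq^{m-1}$.

Let $w0^j$ be $w$ followed by $j$ zeros, and let $w^{(j)}$ be $w$ with its last $j$ letters deleted. So $w^{(m)}$ is the empty word $\varnothing$. Let $\vec R$ be an $n$-arc or an $(n+1)$-arc of $X$, $w\in W$, and $u$ be any word. Then
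\begin{equation}\label{eq:runs}
z(\langle u,\vec R,w0^j\rangle)=j+1\quad(j\ge0),\qquad z(\langle u,\vec R,w^{(j)}\rangle)\le j-1\quad(j\in[m]).
\end{equation}
Indeed, by \eqref{eq:turn}, the final run lies within the word appended at the head. The equality holds because $0$ and $w_1$ are small, while $w_2$, if it exists, is not. The inequality holds by the definition of $W$ if $2j\le m$. If $2j>m$, it holds because $w^{(j)}$ has at most $j-1$ letters.

For an $n$-arc $\vec P$ of $X$ and $u\in W$, let $S(\vec P,u)$ be the set of $\ell$-links with a direction $\vec L$ of one of the forms
\[
\text{{\bf(a)}}\ \ \langle u0^j,\vec P,w^{(j)}\rangle,\qquad\qquad\text{{\bf(b)}}\ \ \langle u0^{j-1},\vec Q,w^{(j)}\rangle,
\]
where $j\in[m]$, $w\in W$, and $\vec Q$ is an $(n+1)$-arc of $X$ with $\vec Q(0,n)=\vec P$.

First we show that these sets are disjoint. By \eqref{eq:runs}, $z(-\vec L)$ equals $j+1$ in case (a) and $j$ in case (b), while $z(\vec L)\le j-1$ in both cases. So $\vec L$ is the unique direction of $L$ with $z(-\vec L)>z(\vec L)$. With $i:=z(-\vec L)-1$, we have $\vec L(0,i+m+n)=\langle u0^i,\vec P,\varnothing\rangle$ in both cases. Thus $L$ determines $\vec P$ and $u$.

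Secondly, each $S(\vec P,u)$ is connected. In either form, increasing $j$ by one gives an adjacent link. For $j=m$, form (a) is $\langle u0^m,\vec P,\varnothing\rangle$, whatever $w$ is. For $j=m$, form (b) is adjacent to this link through the $(\ell+1)$-link $\langle u0^m,\vec Q,\varnothing\rangle$.

Now fix a direction $\vec P$ of each $n$-link $P$ of $X$, and for $u\in W$ let
\[
B(P,u):=S(\vec P,u)\cup S(-\vec P,u)\cup\{\langle u,\vec P,w\rangle:w\in W\}.
\]
By \eqref{eq:runs}, $z=1$ on both directions of $\langle u,\vec P,w\rangle$. So this link lies in none of the sets $S(\cdot,\cdot)$. Its middle segment is $P$, so it determines $P$, $u$ and $w$. Hence the sets $B(P,u)$ are disjoint. The link $\langle u,\vec P,w\rangle$ is adjacent to $\langle u0,\vec P,w^{(1)}\rangle\in S(\vec P,u)$ and to $\langle w0,-\vec P,u^{(1)}\rangle\in S(-\vec P,w)$. Therefore $B(P,u)$ is connected, and is adjacent to $B(P,w)$ for all $w\ne u$.

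Next let $P$ and $P'$ be adjacent in $\LL_n(X)$, through an $(n+1)$-arc $\vec Q$ that starts with $P$ and ends with $P'$. For all $u,w\in W$, the $(\ell+1)$-link $\langle u,\vec Q,w\rangle$ joins $\langle u,\vec Q,w^{(1)}\rangle\in B(P,u)$ to $\langle w,-\vec Q,u^{(1)}\rangle\in B(P',w)$.

Finally, let $V_1,\dots,V_t$ be the branch sets of a $K_t$-minor of $\LL_n(X)$. By the above, the sets $\bigcup_{P\in V_i}B(P,u)$, for $i\in[t]$ and $u\in W$, are the branch sets of a $K_{t|W|}$-minor of $\LL_\ell(G)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:eta}]
By passing to a subgraph, we may assume that $\delta(G)=d$. Let $\varepsilon:=2$ if $G$ is simple, and $\varepsilon:=1$ otherwise. Let $q:=d-1$. We must show that $\eta(\LL_\ell(G))\ge cq^{(\ell+\varepsilon)/2}$. For $\ell\le2$ this is Lemma \ref{lem:base}. Otherwise write $\ell=n+2m$ with $n\in\{1,2\}$ and $m\ge1$.

If $d\le7$, let $p:=1$, and let $X$ be the subgraph formed by one $n$-link. Every vertex is incident to at least $3-n$ edges outside $X$. Since $(\ell+\varepsilon)/2\le m+2$ and $q\le6$, Lemma \ref{lem:lift} gives
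\[
\eta(\LL_\ell(G))\ge\tfrac14q^{m-1}\ge\tfrac1{864}\,q^{(\ell+\varepsilon)/2}.
\]

If $d\ge8$, let $p:=\lfloor d/4\rfloor-1$. Then $d/11\le p\le q/2$. Select $p+1$ edges at each vertex, and delete all selected edges. At least $\frac d4|V(G)|$ edges remain. So the remaining graph has a subgraph $X$ with $\delta(X)\ge d/4\ge2$. By Lemmas \ref{lem:lift} and \ref{lem:base},
\[
\eta(\LL_\ell(G))\ge\frac{d}{44}\,q^{m-1}\,c_0\Big(\frac d4\Big)^{(n+\varepsilon)/2}\ge\frac{c_0}{704}\,q^{(\ell+\varepsilon)/2}.
\]

For the last assertion, let $G$ be $d$-regular. Then $\LL_\ell(G)$ has $|E(G)|q^\ell$ edges, and so
\begin{equation}\label{eq:count}
(\eta(\LL_\ell(G))-1)^2\le2|E(G)|\,q^\ell.
\end{equation}
If $G$ consists of $d$ parallel edges, then $2|E(G)|\le3q$. If $G=K_{d+1}$, then $2|E(G)|\le3q^2$. In both cases $\eta(\LL_\ell(G))\le1+\sqrt3\,q^{(\ell+\varepsilon)/2}<3q^{(\ell+\varepsilon)/2}$.
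\end{proof}

It remains to combine the results on colouring with those on minors.

\begin{proof}[\bf Proof of Theorem \ref{thm:had}]
The lower bound on $N$ is Lemma \ref{lem:tower}. It implies that $N\ge\exp_{\ell-1}(2)\ge\ell+2$.

Let $\chi_\ell(G)>k$. By Lemmas \ref{lem:even} and \ref{lem:oddcase}(1), $\chi(G)>N$. So $G$ has a simple subgraph of degeneracy at least $N$. With $c$ as in Theorem \ref{thm:eta}, Bernoulli's inequality gives
\[
\eta(\LL_\ell(G))\ge c\,(N-1)^{\ell/2+1}\ge\tfrac c2\,N^{\ell/2+1}.
\]
This proves {\bf(1)}.

By \eqref{eq:count}, $\eta(\LL_\ell(K_{d+1}))\le2d^{\ell/2+1}$ for $d\ge3$. If $\ell$ is even, take $d:=N$. By Lemma \ref{lem:even}, $\chi_\ell(K_{d+1})>k$, and {\bf(2)} follows. If $\ell$ is odd, take $d:=(r+1)N$, where $r:=N_{\ell-1}(k)$. By Lemma \ref{lem:oddcase}(2), again $\chi_\ell(K_{d+1})>k$. By Lemma \ref{lem:tower}, $r\le\exp_{\ell-2}(2b_k)$ and $N\ge\exp_{\ell-2}(2^{b_k/3})$. So $d=N^{1+o(1)}$, and {\bf(3)} follows.
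\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} H.~J. Broersma and C.~Hoede. Path graphs. \emph{J. Graph Theory}, 13:427--444, 1989.

\bibitem{DDFMMS} M.~DeVos, Z.~Dvo\v{r}\'ak, J.~Fox, J.~McDonald, B.~Mohar and D.~Scheide. A minimum degree condition forcing complete graph immersion. \emph{Combinatorica}, 34:279--298, 2014. arXiv:1101.2630.

\bibitem{Diestel} R.~Diestel. Abstract separation systems. \emph{Order}, 35:157--170, 2018.

\bibitem{EFHKRS} P.~Erd\H{o}s, Z.~F\"uredi, A.~Hajnal, P.~Komj\'ath, V.~R\"odl and \'A.~Seress. Coloring graphs with locally few colors. \emph{Discrete Math.}, 59:21--34, 1986.

\bibitem{Hansel} G.~Hansel. Sur le nombre des fonctions bool\'eennes monotones de $n$ variables. \emph{C. R. Acad. Sci. Paris}, 262:1088--1090, 1966.

\bibitem{HE} C.~C. Harner and R.~C. Entringer. Arc colorings of digraphs. \emph{J. Combin. Theory Ser. B}, 13:219--225, 1972.

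\bibitem{HM} S.~Ho\c{s}ten and W.~D. Morris, Jr. The order dimension of the complete graph. \emph{Discrete Math.}, 201:133--139, 1999.

\bibitem{Jia} B.~Jia. A study of link graphs. arXiv:1405.6527, 2014.

\bibitem{JW} B.~Jia and D.~R. Wood. Hadwiger's conjecture for $\ell$-link graphs. \emph{J. Graph Theory}, 84:460--476, 2017. arXiv:1402.7235.

\bibitem{KKPSU} J.~Kohonen, J.~H. Korhonen, C.~Purcell, J.~Suomela and P.~Uzna\'nski. Distributed colour reduction revisited. arXiv:1709.00901, 2017.

\bibitem{NW} C.~St.~J.~A. Nash-Williams. Edge-disjoint spanning trees of finite graphs. \emph{J. London Math. Soc.}, 36:445--450, 1961.

\bibitem{OAI} OpenAI. A counterexample to Hadwiger's conjecture. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{PR} S.~Poljak and V.~R\"odl. On the arc-chromatic number of a digraph. \emph{J. Combin. Theory Ser. B}, 31:190--198, 1981.

\bibitem{RS} B.~Reed and P.~Seymour. Hadwiger's conjecture for line graphs. \emph{European J. Combin.}, 25:873--876, 2004.

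\bibitem{RTWZ} D.~Rorabaugh, C.~Tardif, D.~Wehlau and I.~Zaguia. Iterated arc graphs. arXiv:1610.01259, 2016.

\bibitem{Tutte} W.~T. Tutte. On the problem of decomposing a graph into $n$ connected factors. \emph{J. London Math. Soc.}, 36:221--230, 1961.

\end{thebibliography}

\end{document}
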